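\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.5in]{geometry}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\transfer}{\textup{\texttt{transfer}}}
\newcommand{\switch}{\textup{\texttt{switch}}}

\title{Gallai's Path Decomposition Conjecture Holds Modulo Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every connected graph on $n$ vertices contains a collection of at most $\lceil n/2\rceil$ paths covering each edge an odd number of times. The edges covered more than once can be confined to a forest, which has only $O(\log n)$ edges when the minimum degree is linear in $n$. More generally, every set of edges of a connected $n$-vertex graph is the symmetric difference of at most $\lceil n/2\rceil$ paths of that graph. This bound is best possible for every connected graph of even order.

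The case of the complete graph proves the conjecture of Borgwardt, Buchanan, Culver, Frederickson, Rombach, and Yoo on the path odd-cover number. Our theorem also strengthens Fan's solution of Chung's path covering conjecture. Finally, the proof establishes Gallai's conjecture itself for all graphs of maximum degree at least $n-2$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $p(G)$ denote the least number of paths whose edge sets partition the edge set of a graph $G$. A conjecture of Gallai from the 1960s asserts that $p(G)\leq\lceil n/2\rceil$ whenever $G$ is connected and has $n$ vertices (see~\cite{lovasz}). Much of the work on this conjecture rests on a theorem of Lov\'asz~\cite{lovasz}: every $n$-vertex graph has a decomposition into at most $\lfloor n/2\rfloor$ paths and cycles. If all degrees are odd, then every vertex ends a path of such a decomposition, which leaves no room for a cycle. Hence
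\begin{equation}\label{eq:lovasz}
p(G)=n/2\quad\text{if every vertex of $G$ has odd degree.}
\end{equation}
Pyber~\cite{pyber} and Fan~\cite{fan2005} extended this to graphs whose even-degree vertices induce a suitably sparse subgraph. The conjecture is also known for maximum degree at most $5$~\cite{bonamy}, for planar graphs~\cite{blanche}, and more recently for $K_5$-minor-free graphs~\cite{zhang}. For connected graphs of linear minimum degree, Gir\~ao, Granet, K\"uhn, and Osthus~\cite{girao} obtained $p(G)\leq n/2+o(n)$. For arbitrary graphs, Yan~\cite{yan} and Dean and Kouider~\cite{dean} showed that $p(G)\leq\lfloor 2n/3\rfloor$.

Two relaxations of the conjecture have been proposed, both allowing the paths to share edges. Chung~\cite{chung} conjectured that a connected graph can be \emph{covered} by $\lceil n/2\rceil$ of its paths, and Fan~\cite{fan2002} proved this. The second relaxation counts edges modulo two. Following Borgwardt, Buchanan, Culver, Frederickson, Rombach, and Yoo~\cite{bbcfry}, we call a collection of paths in the complete graph on $V(G)$ a \emph{path odd-cover} of $G$ if the edges lying in an odd number of the paths are exactly those of $G$. The least size of such a collection is denoted $p_2(G)$. It is conjectured in~\cite{bbcfry} that
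\begin{equation}\label{eq:conj}
p_2(G)\leq\left\lceil\frac n2\right\rceil\quad\text{for every $n$-vertex graph $G$.}
\end{equation}
Fan's theorem does not yield~\eqref{eq:conj}, since a cover need not respect parities. In fact, $p_2(G)$ can exceed the size of a smallest path cover by an arbitrary amount~\cite{bbcfry}.

The main bound of~\cite{bbcfry} is $p_2(G)\leq\max\{v_{\mathrm{odd}}/2,\,2\lceil\Delta/2\rceil\}$, where $v_{\mathrm{odd}}$ counts the odd-degree vertices and $\Delta$ is the maximum degree. Borgwardt, Dvo\v{r}\'ak, Frederickson, Nix, and Yoo~\cite{bdfny} improved it, obtaining $\lceil 3\Delta/4\rceil$ for Eulerian graphs. When $\Delta$ is close to $n$, these estimates are weaker than $p_2(G)\leq p(G)\leq\lfloor 2n/3\rfloor$.

For cycles, both relaxations can be achieved at once. Fan~\cite{fan2003} showed that an Eulerian graph is the symmetric difference of at most $\lfloor(n-1)/2\rfloor$ of \emph{its own} cycles. In other words, Haj\'os's cycle decomposition conjecture holds modulo two. The purpose of this paper is to prove the same for Gallai's conjecture.

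\subsection{Contributions}

Our main result allows the paths to be drawn from any connected graph containing $G$. We call an edge \emph{repeated} if it lies in at least two paths of the collection under consideration.

\begin{restatable}{thm}{Main}\label{thm:main}
Let $H$ be a connected graph on $n$ vertices, and let $G$ be a spanning subgraph of $H$. Then $G$ has a path odd-cover consisting of at most $\lceil n/2\rceil$ paths of $H$. Moreover, the paths can be chosen so that the repeated edges form a forest.
\end{restatable}

For even $n$, the bound is attained in every connected graph $H$. To see this, pair up the vertices, join each pair by a path of $H$, and let $G$ be the symmetric difference of these paths. All degrees in $G$ are odd, so any path odd-cover of $G$ has at least $n$ endpoints. For odd $n\geq3$, the bound is attained by $G=H=K_n$, which has too many edges for $(n-1)/2$ paths.

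Taking $H=K_n$ proves~\eqref{eq:conj}.

\begin{cor}\label{cor:p2}
Every $n$-vertex graph $G$ satisfies $p_2(G)\leq\lceil n/2\rceil$.
\end{cor}

At the other extreme, taking $H=G$ gives a collection of paths which is both a cover and an odd-cover, and so recovers Fan's theorem on Chung's conjecture. Here we can also bound the number of repeated edges. A \emph{connected dominating set} of $G$ is a vertex set $S$ such that $G[S]$ is connected and every vertex outside $S$ has a neighbor in $S$. Let $\gamma_c(G)$ be the least size of such a set.

\begin{restatable}{thm}{Few}\label{thm:few}
Every connected $n$-vertex graph $G$ contains a collection of at most $\lceil n/2\rceil$ paths and a forest $F$ with at most $\frac32\gamma_c(G)$ edges such that each edge of $F$ lies in an odd number of the paths, and every other edge of $G$ lies in exactly one.
\end{restatable}

Gallai's conjecture is the statement that $F$ can be taken to have no edges. We do not prove this in general, but in dense graphs $F$ is very small. A connected graph of minimum degree $\delta$ satisfies $\gamma_c(G)\leq(1+o(1))\,n\ln(\delta+1)/(\delta+1)$ as $\delta\to\infty$~\cite{caro}. Thus, when $\delta$ is linear in $n$, all but $O(\log n)$ edges are covered exactly once. When some vertex has nearly full degree, we eliminate the repeated edges altogether.

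\begin{restatable}{thm}{Gallai}\label{thm:gallai}
If $G$ is an $n$-vertex graph with $\Delta(G)\geq n-2$, then $p(G)\leq\lceil n/2\rceil$.
\end{restatable}

In particular, Gallai's conjecture holds for every graph with a vertex adjacent to all others, with no restriction on the rest of the graph. To our knowledge, this case was open.

Our strategy builds on that of Fan~\cite{fan2002,fan2003}, who introduced the idea of switching edges toward a single vertex and then pulling a cover back through the switches. In Section~\ref{sec:transfer} we prove the version of this step that we need. It is a form of the construction of Lov\'asz~\cite{lovasz}, stated with multiplicities and with control over the endpoints of the paths.

The new ingredient appears in Section~\ref{sec:cones}. Suppose that a vertex $x$ is adjacent to all others and that, in a given path decomposition, at least two paths end at $x$ and at most two end at any other vertex. We show that the edges of a new cycle avoiding $x$ can then be added \emph{without adding a path}. This reduces the problem to the case in which $G-x$ is a forest, where a suitable decomposition can be written down. In Section~\ref{sec:bounds} we deduce Theorems~\ref{thm:main}, \ref{thm:few}, and~\ref{thm:gallai}. The only outside result used in their proofs is~\eqref{eq:lovasz}. Section~\ref{sec:open} lists some remaining questions.

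\section{Path systems and the transfer operation}\label{sec:transfer}

Graphs are finite and simple, and $\oplus$ denotes the symmetric difference of edge sets. A \emph{path system} on a set $V$ is a finite multiset $\mathcal P$ of paths in the complete graph on $V$. We allow \emph{trivial} paths, consisting of one vertex, also in decompositions and odd-covers. They can be discarded at the end of the argument.

For distinct $u,v\in V$, let $\mu(uv)$ be the number of paths of $\mathcal P$ containing the edge $uv$. Let $\eta(v)$ be the number of paths ending at $v$, where a trivial path counts twice. Then
\begin{equation}\label{eq:ends}
|\mathcal P|=\frac12\sum_{v\in V}\eta(v)
\qquad\text{and}\qquad
\eta(v)\equiv\sum_{u\in V\setminus\{v\}}\mu(uv)\pmod 2.
\end{equation}
It is convenient to regard endpoints as edges to an extra vertex $\infty\notin V$, so we set $\mu(v\infty)=\eta(v)$. We call $\mu$ the \emph{multiplicity function} of $\mathcal P$.

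The next lemma moves prescribed edges from a vertex $x$ to a vertex $y$. Its only side effect is on the edge $xy$.

\begin{lem}\label{lem:transfer}
Let $\mathcal P$ be a path system on $V$ with multiplicity function $\mu$. Let $x,y\in V$ be distinct, and put $W=(V\cup\{\infty\})\setminus\{x,y\}$. Suppose that $t\colon W\to\mathbb Z_{\geq0}$ satisfies
\begin{equation}\label{eq:hyp}
\mu(yv)+t(v)\leq\mu(xv)\quad\text{for all $v\in W$,}
\end{equation}
and write $|t|=\sum_{v\in W}t(v)$. Then there is a path system $\mathcal P'$ on $V$ with $|\mathcal P'|=|\mathcal P|$ whose multiplicity function $\mu'$ satisfies the following.
\begin{enumerate}[(i)]
\item $\mu'(uv)=\mu(uv)$ for all distinct $u,v\in W$.
\item $\mu'(xv)=\mu(xv)-t(v)$ and $\mu'(yv)=\mu(yv)+t(v)$ for all $v\in W$.
\item $\mu'(xy)\equiv\mu(xy)+|t|\pmod2$ and $\mu'(xy)\leq\mu(xy)+|t|$.
\end{enumerate}
\end{lem}

\begin{proof}
Close each path into a cycle by joining both of its ends to $\infty$. A trivial path becomes a cycle of length two. We will modify these cycles so that each remains a cycle through $\infty$, and then delete $\infty$ to obtain $\mathcal P'$. Cycles avoiding $\{x,y\}$ are left alone.

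Let $C$ be a cycle meeting $\{x,y\}$. We call the components of $C-\{x,y\}$ its \emph{segments}. Each segment is a path, possibly trivial, attached to $\{x,y\}$ by two edges of $C$, which we call its \emph{legs}. A leg $xv$ is an \emph{$x$-leg at $v$}, and similarly for $y$. Over all the cycles, there are $\mu(xv)$ $x$-legs and $\mu(yv)$ $y$-legs at each $v\in W$. The cycle $C$ is of one of two types.
\begin{itemize}
\item \emph{Type A}: $C$ has two segments. Each has one $x$-leg and one $y$-leg, and $xy\notin E(C)$.
\item \emph{Type B}: $C$ has one segment. In this case $xy\in E(C)$ if and only if the segment has one $x$-leg and one $y$-leg.
\end{itemize}

Define a directed multigraph $D$ on $W\cup\{\sigma\}$, where $\sigma$ is a new vertex. For each segment of a type A cycle, with its $x$-leg at $u$ and its $y$-leg at $v$, add an arc from $u$ to $v$. This is a loop if $u=v$. For each $x$-leg of a type B cycle, say at $u$, add an arc from $u$ to $\sigma$. A vertex $v\in W$ has outdegree $\mu(xv)$ and indegree at most $\mu(yv)$, so
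\begin{equation}\label{eq:surplus}
\deg_D^+(v)-\deg_D^-(v)\geq t(v)\quad\text{for all $v\in W$.}
\end{equation}
If $t(v)>0$, then~\eqref{eq:surplus} forces a maximal directed trail starting at $v$ to end at $\sigma$. Deleting its arcs and decreasing $t(v)$ by one preserves~\eqref{eq:surplus}. Repeating this, we find $|t|$ arc-disjoint trails ending at $\sigma$, of which $t(v)$ start at each $v\in W$. Mark the arcs of these trails.

For each marked arc from $u$ to $v\in W$, reverse the corresponding segment: replace its legs $xu,yv$ by $yu,xv$. A type A cycle remains a cycle when either or both of its segments are reversed. For each marked arc from $u$ to $\sigma$, replace the corresponding leg $xu$ by $yu$. Then rebuild each type B cycle from its segment and its two current legs, including the edge $xy$ exactly when one is an $x$-leg and the other is a $y$-leg. This again gives a cycle.

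The segments have not changed, so all cycles still contain $\infty$, and (i) holds. At a vertex $v\in W$, each marked outgoing arc turns an $x$-leg into a $y$-leg, and each marked incoming arc does the opposite. The former outnumber the latter by $t(v)$, which gives (ii). Finally, each of the $|t|$ marked arcs into $\sigma$ toggles the presence of $xy$ in one cycle. This gives (iii).
\end{proof}

We denote the passage from $\mathcal P$ to $\mathcal P'$ by $\transfer(x,y,t)$. One case of (iii) will be used several times: if $\mu(xy)=0$ and $|t|=1$, then $\mu'(xy)=1$.

Condition~\eqref{eq:hyp} at $v=\infty$ requires at least as many paths to end at $x$ as at $y$. Accordingly, we say that a path system is \emph{rooted at $x$} if
\[
\eta(x)\geq2\qquad\text{and}\qquad\eta(v)\leq2\quad\text{for all $v\in V\setminus\{x\}$.}
\]
Unless we say otherwise, we apply $\transfer(x,y,t)$ to systems rooted at $x$ and take $t(\infty)=0$. Then~\eqref{eq:hyp} holds automatically at $\infty$. By (i) and (ii), the function $\eta$ does not change, so the new system is again rooted at $x$.

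\section{Decompositions of cones}\label{sec:cones}

For a graph $K$ and a vertex $x\notin V(K)$, the \emph{cone} $x\vee K$ is obtained by joining $x$ to every vertex of $K$. In this section we prove the following.

\begin{prop}\label{prop:cone}
Let $K$ be a graph on $m\geq0$ vertices. Then $x\vee K$ has a decomposition into $\lceil m/2\rceil+1$ paths which is rooted at $x$.
\end{prop}

We first treat the case where $K$ is a forest, and then add cycles one at a time.

\subsection{Cones over forests}

\begin{lem}\label{lem:forest}
Proposition~\ref{prop:cone} holds when $K$ is a forest.
\end{lem}

\begin{proof}
As long as an edge of $K$ remains, choose a maximal nontrivial path in the remaining forest and delete its edges. Let $P_1,\dots,P_r$ be the chosen paths, in order, and let $a_i,b_i$ be the endpoints of $P_i$. Both $a_i$ and $b_i$ are leaves when $P_i$ is chosen, so neither lies on $P_j$ for any $j>i$. In particular, these $2r$ endpoints are distinct.

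Let $A_i$ be the path $P_i$ extended by the edge $xa_i$. For each $v\in V(K)\setminus\{a_1,\dots,a_r\}$, let $B_v$ be the one-edge path $xv$. These $m$ paths decompose $x\vee K$, and all of them end at $x$. None ends at $a_i$, two end at $b_i$, and one ends at every other vertex of $K$.

We now glue some of these paths together at $x$. For $1\leq i<r$, glue $B_{b_i}$ to $A_{i+1}$. The result is a path because $b_i\notin V(P_{i+1})$. Glue the $m-2r$ paths $B_v$ with $v\notin\{b_1,\dots,b_r\}$ in pairs, leaving one over if $m$ is odd. If $r\geq1$, then $A_1$ and $B_{b_r}$ still end at $x$. If $r=0$, add a trivial path at $x$.

In either case, $\eta(x)=2$ if $m$ is even and $\eta(x)=3$ if $m$ is odd, while the $m$ endpoints in $V(K)$ are unaffected. Hence the decomposition is rooted at $x$. By~\eqref{eq:ends}, it has $(m+\eta(x))/2=\lceil m/2\rceil+1$ paths.
\end{proof}

\subsection{Absorbing a cycle}

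Suppose that $x$ has exactly one non-neighbor $y$, and let $z\neq x$ be a non-neighbor of $y$. One transfer replaces the edge $xz$ by the two edges $xy$ and $yz$, after which $z$ is the only non-neighbor of $x$. The non-neighbor can therefore travel along a cycle, adding the edges of the cycle as it goes. To create a non-neighbor in the first place, we temporarily subdivide an edge, a device that also appears in Lov\'asz's proof~\cite{lovasz}.

\begin{lem}\label{lem:cycle}
Let $C$ be a cycle in a graph $K$. If $x\vee(K-E(C))$ has a path decomposition rooted at $x$, then $x\vee K$ has one with the same number of paths.
\end{lem}

\begin{proof}
Write $C=v_1v_2\cdots v_\ell v_1$. Let $u$ be a new vertex, and set $v_0=v_{\ell+1}=u$. For $0\leq j\leq\ell+1$, let $G_j$ be the graph on $V(K)\cup\{u,x\}$ whose edges are
\begin{itemize}
\item the edges of $K-E(C)$;
\item the edges $v_{i-1}v_i$ for $1\leq i\leq j$;
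\item the edges $xv$ for all $v\in(V(K)\cup\{u\})\setminus\{v_j\}$.
\end{itemize}
The graph $G_0$ is $x\vee(K-E(C))$ together with the isolated vertex $u$. By assumption, it has a path decomposition rooted at $x$ with $\eta(u)=0$.

Suppose that we have such a decomposition of $G_j$, where $j\leq\ell$. Put $y=v_j$, and let $t$ be the indicator function of $\{v_{j+1}\}$. For every vertex $v\notin\{x,y\}$ of $G_j$, we have $\mu(yv)\leq1=\mu(xv)$. Also $\mu(yv_{j+1})=0$. Thus~\eqref{eq:hyp} holds, and we may apply $\transfer(x,y,t)$. This removes the edge $xv_{j+1}$ and adds the edge $v_jv_{j+1}$. Since $\mu(xv_j)=0$ and $|t|=1$, it also adds the edge $xv_j$ exactly once. The result is a path decomposition of $G_{j+1}$ with the same function $\eta$.

We arrive at a decomposition of $G_{\ell+1}$. This graph is $x\vee K$ with the edge $v_\ell v_1$ subdivided by $u$. As $\eta(u)=0$, the edges $v_\ell u$ and $uv_1$ lie on the same path. Replacing them by $v_\ell v_1$ gives the required decomposition.
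\end{proof}

Table~\ref{tab:k5} follows this proof for $x\vee K=K_5$.

\begin{table}[ht]
\centering
\begin{tabular}{cc|lll}
$j$ & $v_j$ & \multicolumn{3}{c}{decomposition of $G_j$}\\ \hline
$0$ & $u$ & $x\,1\,3$ & $3\,x\,2\,4$ & $x\,4$\\
$1$ & $1$ & $x\,u\,1\,3$ & $3\,x\,2\,4$ & $x\,4$\\
$2$ & $2$ & $x\,u\,1\,3$ & $3\,x\,1\,2\,4$ & $x\,4$\\
$3$ & $3$ & $x\,u\,1\,3$ & $3\,2\,1\,x\,4$ & $x\,2\,4$\\
$4$ & $4$ & $x\,u\,1\,3$ & $4\,3\,2\,1\,x$ & $3\,x\,2\,4$\\
$5$ & $u$ & $x\,4\,u\,1\,3$ & $4\,3\,2\,1\,x$ & $3\,x\,2\,4$
\end{tabular}
\medskip
\caption{Absorbing the cycle $12341$ into the cone over the matching $\{13,24\}$. Omitting $u$ from the last row decomposes $K_5$ into three paths.}
\label{tab:k5}
\end{table}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
We use induction on $|E(K)|$. If $K$ is a forest, apply Lemma~\ref{lem:forest}. Otherwise, choose a cycle $C$ of $K$, apply the inductive hypothesis to $K-E(C)$, and then apply Lemma~\ref{lem:cycle}.
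\end{proof}

\section{Upper bounds for path odd-covers}\label{sec:bounds}

We now reduce arbitrary graphs to cones, using the edge switching of Fan~\cite{fan2002,fan2003}. We proceed in two stages. In Section~\ref{sec:nonedges} the paths may use nonedges at one vertex, and in Section~\ref{sec:host} we move them into a given connected graph $H$.

Let $x,y$ be distinct vertices of a graph $G$, and let
\[
Z(G,x,y)=\{z\in V(G)\setminus\{x,y\}: yz\in E(G),\ xz\notin E(G)\}.
\]
We define $\switch(G,x,y)$ to be the graph on $V(G)$ with edge set
\begin{equation}\label{eq:switch}
E(G)\oplus\bigoplus_{z\in Z(G,x,y)}\{xy,yz,xz\}.
\end{equation}
Thus each edge $yz$ with $z\in Z(G,x,y)$ is replaced by $xz$, and the edge $xy$ is toggled if the number of these edges is odd. We need two properties of this operation.
\begin{enumerate}
\item[(S1)] The parity of every degree is preserved, since~\eqref{eq:switch} adds triangles.
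\item[(S2)] In $\switch(G,x,y)$, every neighbor of $y$ other than $x$ is a neighbor of $x$.
\end{enumerate}

Call a vertex $x$ of an $n$-vertex graph \emph{admissible} if $n$ is odd or $\deg(x)$ is even. By (S1), switching preserves admissibility. A graph with no admissible vertex has only odd degrees, and is handled by~\eqref{eq:lovasz}.

\subsection{A first bound, using nonedges at one vertex}\label{sec:nonedges}

\begin{prop}\label{prop:star}
Let $x$ be an admissible vertex of an $n$-vertex graph $G$. Then $G$ has a path odd-cover rooted at $x$ with at most $\lceil n/2\rceil$ paths in which all repeated edges are incident with $x$, and the number of repeated edges is at most
\[
\frac{n-1-\deg_G(x)}2.
\]
\end{prop}

\begin{proof}
We use induction on the number of edges of $G-x$. Suppose first that every non-neighbor of $x$ is isolated. Then $G$ consists of isolated vertices and a cone over a graph on $m=\deg_G(x)$ vertices. Proposition~\ref{prop:cone} gives a decomposition rooted at $x$ with $\lceil m/2\rceil+1$ paths. If $n$ is odd, then $m\leq n-1$. If $n$ is even, then $m$ is even by admissibility, so $m\leq n-2$. In both cases $\lceil m/2\rceil+1\leq\lceil n/2\rceil$.

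Otherwise, some vertex $y\neq x$ is adjacent to a non-neighbor of $x$, so $Z=Z(G,x,y)$ is nonempty. Let $G'=\switch(G,x,y)$. Since $G'-x$ has fewer edges than $G-x$, the inductive hypothesis gives a suitable odd-cover $\mathcal P$ of $G'$. Let $\mu$ be its multiplicity function, and let $t$ be the indicator function of $Z$.

We check~\eqref{eq:hyp} for $v\in V(G)\setminus\{x,y\}$. The edge $yv$ is not repeated, so $\mu(yv)$ is $1$ if $yv\in E(G')$ and $0$ otherwise. No vertex of $Z$ is adjacent to $y$ in $G'$, and hence $\mu(yv)+t(v)\leq1$. If equality holds, then $xv\in E(G')$, by (S2) or because $v\in Z$. In that case $\mu(xv)$ is odd, and so is at least $1$.

Apply $\transfer(x,y,t)$, and let $\mu'$ be the new multiplicity function. By Lemma~\ref{lem:transfer}, the parity of the multiplicity changes exactly on the edges of $\bigoplus_{z\in Z}\{xy,yz,xz\}$. Thus we obtain an odd-cover of $G$. It is rooted at $x$ and has the same number of paths as $\mathcal P$. The only edge that can be repeated now without having been repeated in $\mathcal P$ is $xy$.

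It remains to count the repeated edges. The difference $\deg_{G'}(x)-\deg_G(x)$ is at least $|Z|-1\geq0$, and it is even by (S1). If it is at least $2$, then the bound claimed for $G$ exceeds the bound for $G'$ by at least one, and we are done. If it is $0$, then $|Z|=1$ and $xy\notin E(G')$, so $\mu(xy)$ is even. Then either $xy$ was already repeated, or $\mu(xy)=0$ and $\mu'(xy)=1$. In both cases the number of repeated edges does not increase.
\end{proof}

Together with~\eqref{eq:lovasz}, this already proves Corollary~\ref{cor:p2}. It also leads to our result on decompositions, since an odd-cover without repeated edges is a decomposition.

\Gallai*

\begin{proof}
Let $x$ be a vertex of degree at least $n-2$. If $x$ is admissible, then the odd-cover of Proposition~\ref{prop:star} has no repeated edge, and we are done. So we may assume that $n$ is even and $\deg(x)=n-1$. By~\eqref{eq:lovasz}, we may also assume that some vertex $y$ has even degree.

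The vertex $x$ is admissible in $G-xy$, where it has degree $n-2$. Proposition~\ref{prop:star} therefore gives a decomposition of $G-xy$ into at most $n/2$ paths which is rooted at $x$. As $y$ has odd degree in $G-xy$, we have $\eta(y)=1$ by~\eqref{eq:ends}.

This time we transfer an endpoint. Let $t(\infty)=1$, and let $t$ vanish elsewhere. Condition~\eqref{eq:hyp} holds at $\infty$ because $\eta(y)+1=2\leq\eta(x)$. It holds at every other $v$ because $\mu(yv)\leq1=\mu(xv)$. Since $\mu(xy)=0$ and $|t|=1$, the operation $\transfer(x,y,t)$ adds the edge $xy$ exactly once, and it changes the multiplicity of no other edge on $V(G)$. The result is a decomposition of $G$ into at most $n/2$ paths.
\end{proof}

\subsection{Odd-covers inside a connected graph}\label{sec:host}

To keep the paths inside $H$, we switch along a connected dominating set of $H$ before applying Proposition~\ref{prop:star}. When the switches are undone, every nonedge of $H$ used at $x$ is transferred to an edge of a spanning tree.

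\begin{prop}\label{prop:host}
Let $H$ be a connected graph on $n$ vertices, let $G$ be a spanning subgraph of $H$, and let $x$ be an admissible vertex of $G$. Let $S$ be a connected dominating set of $H$ containing $x$. Then $G$ has an odd-cover by at most $\lceil n/2\rceil$ paths of $H$ whose repeated edges lie in a spanning tree of $H$. If $G=H$, then we may also require that at most $\frac32(|S|-1)$ edges are repeated.
\end{prop}

\begin{proof}
Order $S$ as $x=y_0,y_1,\dots,y_s$ so that each $y_i$ with $i\geq1$ is adjacent in $H$ to an earlier vertex. For each vertex $v\neq x$, let its \emph{parent} $\pi(v)$ be the first vertex of this list adjacent to $v$ in $H$, and call $v$ a \emph{child} of $\pi(v)$. The parent of $y_i$ precedes $y_i$, so the edges $v\pi(v)$ form a spanning tree $T$ of $H$. This tree contains every edge of $H$ incident with $x$.

\medskip\noindent\textbf{Switching.}
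Set $H_0=H$ and $G_0=G$. For $1\leq i\leq s$, obtain $H_i$ from $H_{i-1}$ by replacing $y_iv$ with $xv$ for every child $v$ of $y_i$, and put
\[
Z_i=Z(G_{i-1},x,y_i),\qquad G_i=\switch(G_{i-1},x,y_i).
\]
The neighbors of $x$ in $H_i$ are exactly the children of $y_0,\dots,y_i$. In particular, $xy_i$ belongs to both $H_{i-1}$ and $H_i$, and every neighbor $v\neq x$ of $y_i$ in $H$ is adjacent to $x$ in $H_i$.

We claim that $G_i\subseteq H_i$ for all $i$. Suppose that $G_{i-1}\subseteq H_{i-1}$. The edges which the $i$th switch can add are $xy_i$ and the edges $xz$ with $z\in Z_i$. Each such $z$ is a neighbor of $y_i$ in $H$, so all these edges lie in $H_i$. On the other hand, if $v$ is a child of $y_i$, then $xv\notin E(H_{i-1})$, and so $xv\notin E(G_{i-1})$. Hence the switch removes $y_iv$ if it is present in $G_{i-1}$. This proves the claim. It also shows that
\begin{equation}\label{eq:child}
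\text{a child $v$ of $y_i$ satisfies $xv\in E(G_i)$ if and only if $v\in Z_i$.}
\end{equation}

\medskip\noindent\textbf{Undoing the switches.}
For $i=s,s-1,\dots,0$, we construct a path system $\mathcal P_i$ rooted at $x$, with at most $\lceil n/2\rceil$ paths, such that
\begin{enumerate}[(a)]
\item $\mathcal P_i$ is an odd-cover of $G_i$;
\item every path of $\mathcal P_i$ lies in $H_i$;
\item every repeated edge of $\mathcal P_i$ is incident with $x$, or joins some $y_j$ with $j>i$ to one of its children.
\end{enumerate}
By (S1), the vertex $x$ is admissible in $G_s$. Let $\mathcal P_s$ be the odd-cover of $G_s$ given by Proposition~\ref{prop:star}. It satisfies (a) and (c). It uses only edges of $G_s$ and edges at $x$, and $x$ is adjacent to all other vertices in $H_s$, so it satisfies (b) as well.

Suppose that $\mathcal P_i$ has been constructed, where $i\geq1$. Let $\mu$ be its multiplicity function, and write $y=y_i$. For $v\in V(G)\setminus\{x,y\}$, define
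\[
t(v)=\begin{cases}
\mu(xv)&\text{if $v$ is a child of $y$,}\\
1&\text{if $v\in Z_i$ and $v$ is not a child of $y$,}\\
0&\text{otherwise.}
\end{cases}
\]
Since $y$ is not a child of any $y_j$ with $j>i$, condition (c) shows that $yv$ is not repeated. Thus $\mu(yv)$ is $1$ if $yv\in E(G_i)$ and $0$ otherwise. In the first two cases of the definition of $t$ we have $\mu(yv)=0$, and in the second $\mu(xv)$ is odd. In the third case, if $\mu(yv)=1$, then $\mu(xv)$ is odd by (S2). So~\eqref{eq:hyp} holds in all cases, and we let $\mathcal P_{i-1}$ be the result of $\transfer(x,y,t)$.

By~\eqref{eq:child}, the value $t(v)$ is odd exactly when $v\in Z_i$. Hence the parity of the multiplicity changes exactly on the edges of $\bigoplus_{z\in Z_i}\{xy,yz,xz\}$, which gives (a) for $\mathcal P_{i-1}$.

The edges of $H_i$ missing from $H_{i-1}$ are the edges $xv$ with $v$ a child of $y$, and these now have multiplicity zero. The multiplicity can have increased only on $xy$ and on edges $yv$ where $v$ is a child of $y$ or lies in $Z_i$. All of these belong to $H_{i-1}$, which gives (b).

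Finally, a newly repeated edge is either $xy$, or an edge $yv$ where $v$ is a child of $y$ and $xv$ was repeated in $\mathcal P_i$. This gives (c). In the latter case $xv$ is no longer used, so $\mathcal P_{i-1}$ has at most one more repeated edge than $\mathcal P_i$.

Now $\mathcal P_0$ is an odd-cover of $G$ by paths of $H$. By (b) and (c), its repeated edges lie in $T$.

\medskip\noindent\textbf{Counting the repeated edges.}
Suppose that $G=H$, and let $v\notin S$ have parent $y_i$. If $i=0$, then $xv\in E(G_0)$. If $i\geq1$, then the first $i-1$ switches do not affect the edge $y_iv$, so $xv\in E(G_i)$. The only edge at $x$ that the $j$th switch can remove is $xy_j$, and therefore $xv\in E(G_s)$. It follows that $x$ has at most $s$ non-neighbors in $G_s$. By Proposition~\ref{prop:star}, the system $\mathcal P_s$ has at most $s/2$ repeated edges, and so $\mathcal P_0$ has at most $3s/2$.
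\end{proof}

We can now prove the two remaining theorems.

\Main*

\begin{proof}
If $G$ has no admissible vertex, then all its degrees are odd, and~\eqref{eq:lovasz} gives a decomposition of $G$ into $n/2$ paths. Otherwise, apply Proposition~\ref{prop:host} with $S=V(H)$.
\end{proof}

\Few*

\begin{proof}
By~\eqref{eq:lovasz}, we may again assume that $G$ has an admissible vertex $x$. Adding $x$ to a smallest connected dominating set gives a connected dominating set $S$ with $|S|-1\leq\gamma_c(G)$. Apply Proposition~\ref{prop:host} with $H=G$, and let $F$ consist of the repeated edges.
\end{proof}

\section{Future work and open problems}\label{sec:open}

Our argument controls the location and the number of the repeated edges, but not how often each is used. The loss occurs in Lemma~\ref{lem:transfer}(iii), where moving $|t|$ edges at once may add as many as $|t|$ copies of $xy$. A uniform bound on the multiplicities would be a natural next step from Theorem~\ref{thm:main} toward Gallai's conjecture.

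\begin{prob}
Does every connected $n$-vertex graph contain at most $\lceil n/2\rceil$ paths covering each edge either once or three times?
\end{prob}

One can also ask which graphs of odd order attain the bound in Corollary~\ref{cor:p2}. If $n$ is odd and $G$ has more than $(n-1)^2/2$ edges, then $(n-1)/2$ paths contain too few edges, and so $p_2(G)=(n+1)/2$. Bonamy and Perrett~\cite{bonamy} asked whether these are the only connected graphs with $p(G)>\lfloor n/2\rfloor$. The odd-cover version of their question may be more accessible.

\begin{prob}
Let $n$ be odd, and let $G$ be an $n$-vertex graph with at most $(n-1)^2/2$ edges. Is $p_2(G)\leq(n-1)/2$?
\end{prob}

\end{document}
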